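\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}

\newcommand{\field}{{\bf k}}
\newcommand{\lk}{\mbox{\upshape lk}\,}
\newcommand{\soc}{\mbox{\upshape Soc}\,}

\title{Gorenstein quotients of face rings through deleted joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Swartz proved that an Artinian reduction of the face ring of a
connected orientable homology manifold becomes Gorenstein once its socle
below the top degree is factored out. A short proof of this theorem is
given, valid for every field and every linear system of parameters. It
uses only linear algebra and simplicial homology: the parameters are
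multiplied together to form a cycle on a deleted join, and a cocycle is
evaluated on it. Neither the Cohen--Macaulay property nor the case of
spheres is assumed, and the latter follows from the same argument.
\end{abstract}

\section{Introduction}

By a classical theorem of Hochster and Stanley, the face ring of a
homology sphere is Gorenstein \cite[Theorem II.5.1]{St96}. Its Artinian
reductions therefore satisfy Poincar\'e duality, which is the starting
point for the algebraic study of face numbers of spheres. For other
manifolds this duality fails, because the socle is too large. In 2008
Novik and Swartz \cite{NS} showed that removing the surplus socle restores
it, and they used this to relate the $g$-conjecture for spheres to Kalai's
conjecture for manifolds. The purpose of this note is to prove their
theorem directly from the definitions.

Fix a field $\field$. Homology and cohomology are reduced and, like tensor
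products, are taken over $\field$. The link of a face $\tau$ of a
simplicial complex $\Delta$ is
$\lk\tau=\{\sigma\in\Delta : \sigma\cap\tau=\emptyset,\
\sigma\cup\tau\in\Delta\}$.

\begin{definition}
A $(d-1)$-dimensional complex $\Delta$ is a {\bf homology manifold}
(without boundary) if $\lk\tau$ has the homology of a
$(d-|\tau|-1)$-sphere for every nonempty face $\tau$. It is a
{\bf homology sphere} if this holds for $\tau=\emptyset$ as well.
A connected homology manifold is {\bf orientable} if
$\tilde H_{d-1}(\Delta)\cong\field$.
\end{definition}

Such complexes are pure, and the link of each nonempty face is a homology
sphere. We regard $\{\emptyset\}$ as the sphere of dimension $-1$.

Let $\Delta$ be a $(d-1)$-dimensional complex with vertex set $[n]$, and
write $x_\sigma=\prod_{u\in\sigma}x_u$. The {\em face ring} of $\Delta$ is
$\field[\Delta]=\field[x_1,\ldots,x_n]/(x_\sigma:\sigma\notin\Delta)$.
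Linear forms $\theta_1,\ldots,\theta_d$ are a {\em linear system of
parameters} (l.s.o.p.) if the graded algebra
$$A:=\field[\Delta]/(\theta_1,\ldots,\theta_d)$$
is finite-dimensional. Throughout, an arbitrary l.s.o.p.\ is fixed. (One
exists whenever $\field$ is infinite.) The {\em socle} of $A$, or of a
graded quotient of $A$, consists of the elements killed by all the
variables, and the algebra is {\em Gorenstein} if its socle is
one-dimensional. Consider the ideal
$$I:=\bigoplus_{j=0}^{d-1}(\soc A)_j .$$
The following is the main result of \cite{NS}, where it is Theorem 1.4.

\begin{theorem} {\rm {\bf [Novik--Swartz]}} \label{Gorenstein}
If $\Delta$ is a connected orientable $(d-1)$-dimensional homology
manifold, then $A/I$ is Gorenstein, with socle in degree $d$.
\end{theorem}

The original proof applies the Hochster--Stanley theorem to the vertex
links and transfers the result to $A$ by an isomorphism of Swartz
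\cite[Proposition 4.24]{Sw}. It thus rests on the work of Reisner
\cite{Rei} and Schenzel \cite{Sch}, and so on local cohomology. Murai,
Novik, and Yoshida \cite{MNY} obtained a far more general duality for
Buchsbaum rings, which specializes to manifolds through Gr\"abe's
computation of the canonical module \cite{Grabe}. Closest in aim to this
note is the self-contained treatment of Adiprasito and Yashfe \cite{AY},
based on \cite{Ad}. They replace local cohomology by a double complex
built from the Koszul complex and the partition complex, use it to
reprove Reisner's theorem, and then establish duality by passing to
vertex links.

The proof given here needs no regular sequences, resolutions, double
complexes, or Hilbert series, and it never compares $A$ with the ring of a
link. Instead, we write down an element of $A\otimes A$ that inverts the
multiplication pairing.

\begin{theorem} \label{diagonal}
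Let $\Delta$ be a $(d-1)$-dimensional complex, let $\rho$ be a face whose
link is a $(d-|\rho|-1)$-dimensional homology sphere, and let $F$ be a
facet containing $\rho$. Then there is an element $\delta\in A\otimes A$,
homogeneous of total degree $d+|\rho|$, such that
\begin{enumerate}
\item[\rm (i)] $(y\otimes 1)\,\delta=(1\otimes y)\,\delta$ for all
$y\in A$, and
\item[\rm (ii)] the component of $\delta$ in $A_d\otimes A_{|\rho|}$ is
$x_F\otimes x_\rho$.
\end{enumerate}
\end{theorem}

For example, the boundary of the $d$-simplex has $A=\field[x]/(x^{d+1})$,
and for $\rho=\emptyset$ the element $\delta$ is a multiple of
$\sum_i x^i\otimes x^{d-i}$. Theorem~\ref{Gorenstein} follows in a few
lines from the case where $\rho$ is a vertex.

Proving duality by means of an element with property (i) is an old idea.
Such an element plays the role of the class of the diagonal in topology,
of the Casimir element of a Frobenius algebra, and of the B\'ezoutian of
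Scheja and Storch \cite{SS} for a complete intersection. For toric
varieties, Fulton and Sturmfels \cite{FS} decompose the diagonal by
displacing a fan. Deleted joins are a standard tool as well \cite{Mat},
and testing the socle one vertex at a time goes back to \cite{NS}. What we
believe to be new is the construction of $\delta$ from the deleted join,
which requires no fan and no prior knowledge of the ring.

The note is organized as follows. Section 2 contains the topological
input, an extension property for cocycles. Section 3 describes the top
degree of $A$. That description is known, and we include a proof so that
nothing depends on an outside result. Theorems \ref{diagonal} and
\ref{Gorenstein} are proved in Section 4. The formula for
$\dim(\soc A)_j$ in \cite[Theorem 1.3]{NS} is a separate statement, which
is neither used nor reproved here.

\section{Deleted joins of homology spheres}

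Let $L$ be a simplicial complex, and take a second copy $u'$ of each
vertex $u$. The {\em deleted join} of $L$ is the complex
$$D(L):=\{\sigma\cup\tau' \,:\, \sigma,\tau\in L,\
\sigma\cap\tau=\emptyset\}.$$
It contains $L$ as the set of faces with $\tau=\emptyset$. In this section
we prove the following.

\begin{theorem} \label{extend}
If $L$ is a homology sphere, then every cocycle on $L$ extends to a
cocycle on $D(L)$.
\end{theorem}

It will be convenient to multiply chains. Given a commutative
$\field$-algebra $B$, form the exterior algebra over $B$ with one
generator $e_u$ for each vertex. Let $\partial$ be the $B$-linear map
determined by
$$\partial e_u=1 \quad\mbox{and}\quad
\partial(ab)=(\partial a)\,b+(-1)^{\deg a}\,a\,\partial b .$$
For an ordered face $\sigma=\{u_1,\ldots,u_r\}$ put
$e_\sigma=e_{u_1}\cdots e_{u_r}$. The $B$-span of the $e_\sigma$ with
$\sigma$ in a complex $K$ is the usual augmented chain complex $C(K;B)$.
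We write $C(K)$ when $B=\field$. A $\field$-valued cocycle on $K$ extends
to a $B$-linear map $C(K;B)\to B$ that vanishes on boundaries.

For a vertex $v$, each chain is uniquely of the form $e_va+b$ with $a$ and
$b$ free of $e_v$. Setting $r_v(e_va+b)=a$ defines a surjection
$r_v:C(K)\to C(\lk v)$ that lowers degrees by one and satisfies
$r_v\partial=-\partial r_v$.

We need two standard facts. The second is a special case of Alexander
duality.

\begin{lemma} \label{support}
In a homology sphere or a connected homology manifold, every facet occurs
in every nonzero top-dimensional cycle.
\end{lemma}

\proof We induct on the dimension, the claim being clear in dimensions
$-1$ and $0$. In positive dimension the complex is connected. If a top
cycle $z$ involves some facet through $v$, then $r_v(z)$ is a nonzero top
cycle of the homology sphere $\lk v$. By induction, $z$ involves all
facets through $v$, and so involves a facet through each neighbor of $v$.
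Connectivity finishes the proof.
\endproof

\begin{lemma} \label{acyclic}
If $\tau$ is a nonempty face of a homology sphere $L$, then the complex
$L-\tau:=\{\sigma\in L:\sigma\cap\tau=\emptyset\}$ is acyclic.
\end{lemma}

\proof We induct on $|\tau|$, for all homology spheres at once. Choose
$v\in\tau$ and put $\tau_0=\tau\setminus\{v\}$. The surjection
$$r_v: C(L-\tau_0)\longrightarrow C((\lk v)-\tau_0)$$
has kernel $C(L-\tau)$, so it suffices to show that it induces an
isomorphism on homology. If $\tau_0\neq\emptyset$, then both complexes are
acyclic by induction. If $\tau_0=\emptyset$, then the homology of each is
$\field$, concentrated in the top dimension, and $r_v$ is nonzero on it by
Lemma~\ref{support}.
\endproof

\medskip\noindent {\it Proof of Theorem \ref{extend}: \ }
Build $D(L)$ from $L$ by going through the nonempty faces $\tau\in L$ in
order of increasing size, each time adding all $\sigma\cup\tau'$ with
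$\sigma\in L-\tau$. Every stage is a subcomplex, and the relative chain
complex of one step is a shifted copy of $C(L-\tau)$, which is acyclic by
Lemma~\ref{acyclic}. Hence the pair $(D(L),L)$ has no homology and no
cohomology. Now extend the given cocycle by zero. The coboundary of this
extension is a relative cocycle, so it is the coboundary of a relative
cochain. Subtracting that cochain gives the required cocycle.
\endproof

\section{The top degree}

Here we verify the one fact about $A$ that is needed besides
Theorem~\ref{diagonal}. It comes from the presentation of $A$ by
squarefree monomials, which is familiar from the theory of stresses
\cite{Lee, TWW}.

\begin{lemma} \label{top}
Let $\Delta$ be a connected orientable $(d-1)$-dimensional homology
manifold. Then $A_j=0$ for $j>d$, $\dim A_d=1$, and $x_F\neq0$ in $A$ for
every facet $F$.
\end{lemma}

We first make an observation that holds for any $(d-1)$-dimensional
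complex. Let $U$ be the span of $\theta_1,\ldots,\theta_d$, and let
$\theta(u)$ denote the coefficient of $x_u$ in $\theta\in U$. For a face
$\sigma$, setting the variables outside $\sigma$ to zero maps
$\field[\Delta]$ onto the polynomial ring
$\field[\sigma]:=\field[x_u:u\in\sigma]$. The quotient of $\field[\sigma]$
by the image of $U$ is a quotient of $A$, so it is finite-dimensional.
Therefore
\begin{equation} \label{onto}
U\longrightarrow\field[\sigma]_1 \quad\mbox{is surjective for every }
\sigma\in\Delta .
\end{equation}
In particular $\dim U=d$, and the kernel $U_\sigma$ of this map has
dimension $d-|\sigma|$.

\medskip\noindent {\it Proof of Lemma \ref{top}: \ }
Regard $R=\field[\Delta]$ as a module over the symmetric algebra $P$ of
$U$. We claim that this module is generated by the $x_\sigma$,
$\sigma\in\Delta$, with defining relations
\begin{equation} \label{relations}
\theta\, x_\sigma=\sum_{\{u\}\in\,{\rm lk}\,\sigma}
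\theta(u)\,x_{\sigma\cup\{u\}}
\qquad (\sigma\in\Delta,\ \theta\in U_\sigma).
\end{equation}
These relations hold in $R$, so the $P$-module $M$ that they present maps
to $R$. Let $M^j$ be the submodule of $M$ generated by the $x_\sigma$ with
$|\sigma|\geq j$, and let $R^j$ be the span of the monomials involving at
least $j$ distinct variables. In the sequence
$$\bigoplus_{|\sigma|=j}P/U_\sigma P\longrightarrow M^j/M^{j+1}
\longrightarrow R^j/R^{j+1}=\bigoplus_{|\sigma|=j}x_\sigma\field[\sigma],$$
the first map is onto, and the composite is bijective by (\ref{onto}).
So the second map is bijective for every $j$, and $M\cong R$ as claimed.

It follows that $A=R/UR$ is the vector space generated by the $x_\sigma$,
subject to (\ref{relations}) with the left-hand sides replaced by zero.
Thus $A_j=0$ for $j>d$, while $A_d$ has one generator for each facet and
one relation for each face of size $d-1$. Write $[u_1,\ldots,u_d]$ for the
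determinant of the matrix $(\theta_i(u_j))$. By (\ref{onto}) it is nonzero
on facets. For a face $\sigma=\{u_2,\ldots,u_d\}$, the line $U_\sigma$ is
spanned by $\sum_u[u,u_2,\ldots,u_d]\,x_u$, so the relation of $\sigma$ is
$$\sum_{\{u\}\in\,{\rm lk}\,\sigma}
[u,u_2,\ldots,u_d]\,x_{\sigma\cup\{u\}}=0 .$$
For each facet $F=\{u_1,\ldots,u_d\}$, identify $[u_1,\ldots,u_d]\,x_F$
with the cochain dual to $e_F$. The relation of $\sigma$ then becomes the
coboundary of the cochain dual to $e_\sigma$. Hence
$A_d\cong\tilde H^{d-1}(\Delta)\cong\field$. Finally, $x_F\neq0$ because,
by Lemma~\ref{support}, the cochain dual to $e_F$ does not vanish on a
nonzero top cycle.
\endproof

\section{The diagonal element and the Gorenstein property}

We can now construct $\delta$ and deduce the main theorem.

\medskip\noindent {\it Proof of Theorem \ref{diagonal}: \ }
Put $L=\lk\rho$, $m=d-|\rho|$, and $B=A\otimes A$. Write
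$F=\{v_1,\ldots,v_d\}$ so that $G=\{v_1,\ldots,v_m\}$ is the facet
$F\setminus\rho$ of $L$. By (\ref{onto}) we may change the basis of $U$ so
that
\begin{equation} \label{normal}
\theta_i=x_{v_i}+\sum_{u\notin F}\theta_i(u)\,x_u
\qquad (1\leq i\leq d).
\end{equation}
Then $\theta_1,\ldots,\theta_m$ involve no variable from $\rho$, and the
remaining $\theta_i$ show that the $x_v$ with $v\notin\rho$ generate $A$.

In the exterior algebra over $B$ on the generators $e_u$ and $e_{u'}$,
where $u\in[n]\setminus\rho$, define
$$\xi_u:=(x_u\otimes1)\,e_u-(1\otimes x_u)\,e_{u'},
\qquad\mbox{so that}\qquad
\partial\xi_u=x_u\otimes1-1\otimes x_u .$$
The key observation is that {\em every product
$(x_\rho\otimes x_\rho)\,\xi_{u_1}\cdots\xi_{u_r}$ is a chain on $D(L)$.}
Indeed, since $\xi_u^2=0$, the product vanishes unless the $u_i$ are
distinct. In that case it is a sum of terms
\begin{equation} \label{terms}
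\pm\,(x_\rho x_\sigma\otimes x_\rho x_\tau)\,e_\sigma e_{\tau'}
\quad\mbox{with }\sigma\cap\tau=\emptyset,
\end{equation}
and such a term is zero unless both $\sigma$ and $\tau$ lie in $L$.

For $1\leq i\leq m$ let $\zeta_i:=\sum_{u\notin\rho}\theta_i(u)\,\xi_u$,
and set
$$Z:=(x_\rho\otimes x_\rho)\,\zeta_1\cdots\zeta_m .$$
By the observation, $Z$ and all the $\xi_vZ$ lie in $C(D(L);B)$. We have
$\partial\zeta_i=\theta_i\otimes1-1\otimes\theta_i$, which is zero in $B$.
The Leibniz rule therefore gives $\partial Z=0$ and
\begin{equation} \label{boundary}
\partial(\xi_vZ)=(x_v\otimes1-1\otimes x_v)\,Z
\quad\mbox{for all } v\notin\rho .
\end{equation}
The cochain on $L$ dual to $e_G$ is top-dimensional, hence a cocycle.
Using Theorem~\ref{extend}, extend it to a cocycle $\varphi$ on $D(L)$,
and define
$$\delta:=\varphi(Z)\in A\otimes A .$$

Applying $\varphi$ to (\ref{boundary}) yields (i) for $y=x_v$ with
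$v\notin\rho$. The elements $y$ that satisfy (i) form a subalgebra, so (i)
holds for all $y\in A$. Next, $Z$ is a $\field$-linear combination of
terms (\ref{terms}) with $|\sigma|+|\tau|=m$. Thus $\delta$ is homogeneous
of degree $d+|\rho|$, and its component in $A_d\otimes A_{|\rho|}$ comes
from the terms with $\tau=\emptyset$. Among these, $\varphi$ is nonzero
only on the term with $\sigma=G$. By (\ref{normal}), the coefficient of
$e_G$ in $Z$ is $x_F\otimes x_\rho$. This proves (ii).
\endproof

\medskip\noindent {\it Proof of Theorem \ref{Gorenstein}: \ }
By Lemma~\ref{top}, the top component of $A/I$ is the one-dimensional
space $A_d$. It remains to show that if $j<d$ and $y\in A_j$ satisfies
$A_1y\subseteq I$, then $y\in I$. Since $I$ is an ideal, such a $y$
satisfies
$$A_{d-j}\,y\subseteq I\cap A_d=0 .$$
Let $w$ be any vertex. Apply Theorem~\ref{diagonal} to $\rho=\{w\}$ and a
facet $F$ containing $w$, and let $\delta_i$ be the component of $\delta$
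in $A_i\otimes A_{d+1-i}$. Comparing the components of (i) in
$A_d\otimes A_{j+1}$, we obtain
$$x_F\otimes x_wy=(1\otimes y)\,\delta_d=(y\otimes1)\,\delta_{d-j}=0 .$$
As $x_F\neq0$ by Lemma~\ref{top}, this forces $x_wy=0$. The vertex $w$ was
arbitrary, so $y\in(\soc A)_j\subseteq I$.
\endproof

\smallskip\noindent{\bf Remark} \;\;
If $\Delta$ is a homology sphere of dimension $d-1\geq1$, we may also take
$\rho=\emptyset$ in Theorem~\ref{diagonal}. For $y\in A_j$ with
$A_{d-j}\,y=0$, the same comparison then gives $x_F\otimes y=0$, and so
$y=0$. Hence $I=0$ and $A$ itself is Gorenstein, which recovers the
Hochster--Stanley theorem for Artinian reductions. More explicitly, let
$\lambda:A_d\to\field$ be the linear map with $\lambda(x_F)=1$, and write
the component of $\delta$ in $A_{d-j}\otimes A_j$ as
$\sum_s a_s\otimes b_s$. Then
$$y=\sum_s\lambda(ya_s)\,b_s \quad\mbox{for all } y\in A_j ,$$
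so $\delta$ is the inverse of the Poincar\'e pairing.

\end{document}
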